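\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Pin}{\operatorname{Pin}(2)}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\title[The stabilized Dehn twist without gluing]{THE STABILIZED DEHN TWIST ON $K3\#K3$\\ WITHOUT A GLUING THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

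\begin{abstract}
J. Lin proved that the Dehn twist in the neck of $K3\#K3$ remains smoothly nontrivial after one stabilization. We give a short proof of this theorem. The twist is a commutator of two explicit diffeomorphisms, so an isotopy to the identity would produce a spin family over the torus with $w_2(H^+)\neq0$. We exclude this family by a variant of Furuta's $K$-theory argument for the $\frac{10}{8}$-theorem. The proof uses no connected sum formula, no calculation of stable homotopy groups, and no nonvanishing theorem for a gauge-theoretic invariant.
\end{abstract}

\section{Introduction}

Many differences between the smooth and the topological category in dimension four are erased by \emph{stabilization}, that is, by connected sum with $S^2\times S^2$. For simply connected closed smooth 4-manifolds, two basic examples are the following.
\begin{itemize}
\item Homeomorphic manifolds need not be diffeomorphic, but by Wall \cite{Wall} they become so after enough stabilizations.
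\item Homotopic diffeomorphisms need not be smoothly isotopic, as Ruberman \cite{Ruberman} showed, but by Kreck \cite{Kreck} and Quinn \cite{Quinn} they become so after enough stabilizations.
\end{itemize}
It is natural to ask whether one stabilization always suffices. Kronheimer and Mrowka \cite{KM} showed that the Dehn twist in the neck of $K3\#K3$ is smoothly nontrivial, and J. Lin used this example to give a negative answer for diffeomorphisms. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Main Theorem; J. Lin \cite{JLin}]\label{thm: main}
Let $\delta$ be the Dehn twist in the neck of $K3\#K3$. Then the diffeomorphism $\delta^s=\delta\#\mathrm{id}$ of $K3\#K3\#(S^2\times S^2)$ is not smoothly isotopic to the identity.
\end{thm}

The proof in \cite{JLin}, which is the only earlier one we know, shows that the mapping torus of $\delta^s$ has nonzero $\Pin$-equivariant Bauer-Furuta invariant. It has three main inputs:
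\begin{itemize}
\item a family version of Bauer's connected sum formula \cite{Bauer};
\item Kronheimer and Mrowka's calculation that the nonequivariant invariant of $\delta$ is $\eta^3$, which rests in turn on the nonvanishing of the invariant of $K3$ and on a comparison of framings;
\item the calculation of an equivariant stable homotopy group.
\end{itemize}
Konno's recent generalization of the unstabilized theorem \cite{Konno} also proceeds by computing family Bauer-Furuta invariants. None of the three inputs is needed below. From gauge theory we use only the existence of a finite-dimensional approximation to the monopole map, and the basic properties of the integer Seiberg-Witten invariant.

Here is the argument in outline. Two commuting involutions of the Fermat quartic express $\delta^s$ as a commutator. If $\delta^s$ were isotopic to the identity, we would therefore obtain a smooth bundle over $T^2$. Since there are two $K3$ summands on which to place the involutions, we can arrange that this bundle is spin. Its bundle $H^+$ of harmonic self-dual forms is determined by the action of the involutions on cohomology, and equals $L\oplus\R^5$ for a complex line bundle $L$ of odd degree. On the other hand, we show that Furuta's character argument forces $1+L$ to be divisible by $2$ in $K(T^2)$, which is absurd. Without the stabilization, $H^+$ is a complex bundle and Furuta's argument applies directly; this gives the theorem of Kronheimer and Mrowka. The stabilization adds a real line to $H^+$. That line produces a single obstruction class, which vanishes because the Seiberg-Witten invariant of the fiber is zero.

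Several ingredients come from earlier work. Y. Lin \cite{YLin} used a $K3$-bundle over $T^2$ with $w_2(H^+)\neq0$ to show that the boundary twist of the punctured $K3$ surface dies in the abelianized mapping class group. The explicit commutator in Lemma \ref{lem: commutator} is due to Lindblad \cite{Lindblad}. The character argument is Furuta's \cite{Furuta}, and Baraglia \cite{Baraglia} extended it to families. Baraglia and Konno \cite{BK} constrained $w_2(H^+)$ when the Seiberg-Witten invariant is odd, and introduced the $K$-theoretic family invariants of which our obstruction class is a version. The idea of combining a transfer map with the vanishing of the Seiberg-Witten invariant appears, in stable homotopy, in \cite{JLin}. What we add is the constraint in Proposition \ref{pro: key}, and the observation that the commutator formula can be used to prove that a twist is \emph{nontrivial}. Because it uses the involutions, our argument is specific to the standard $K3$ surface and says nothing about homotopy $K3$ summands.

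Section 2 fixes notation and states the standard facts that we use. Section 3 contains the proof.

\section{Background Material}

Throughout, $B$ is a closed connected oriented surface. Rank and first Chern class identify $K(B)$ with $\mathbb{Z}\oplus H^2(B;\mathbb{Z})$, so $K(B)$ is torsion free.

\subsection{Background on Pin(2)-equivariant $K$-theory}
A reference for this subsection is \cite{Segal}. Let $G=\Pin=S^1\cup jS^1\subset\HH$, acting trivially on $B$. Write $\tilde\R$ and $\tilde\C$ for the real and complex sign representations of $G/S^1$. The group $G$ acts on $\HH$ from the left, and right multiplication by $i$ makes $\HH$ a complex representation. A representation also denotes the corresponding product bundle over $B$. We write $\Res$ for restriction from $G$ to $S^1$.

\begin{fact}\label{fact: ring}
We have $K_G(B)=K(B)\otimes R(G)$ and $K_{S^1}(B)=K(B)[\zeta^{\pm1}]$. The irreducible representations of $G$ are $1$, $\epsilon=[\tilde\C]$, and two-dimensional representations $\rho_k$, $k\geq1$, with $\Res\rho_k=\zeta^k+\zeta^{-k}$ and $\rho_1=[\HH]$. Hence the kernel of $\Res$ on $K_G(B)$ is $(1-\epsilon)K(B)$. Evaluating characters at $j$ gives a ring homomorphism $K_G(B)\to K(B)$ with $\epsilon\mapsto-1$ and $\rho_k\mapsto0$.
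\end{fact}

\begin{fact}\label{fact: Thom}
Let $W$ be a complex $G$-bundle over $B$, with Thom space $\Th(W)$. Then $\tilde K_G(\Th(W))$ is a free $K_G(B)$-module on the Thom class $\beta_W$. The restriction of $\beta_{V\oplus W}$ to $\Th(W)$ is $\lambda(V)\beta_W$, where $\lambda(V)=\sum(-1)^i\Lambda^iV$. The class $\lambda$ is multiplicative, and $\lambda(\HH)=2-\rho_1$.
\end{fact}

For a compact pair $(Y,Y_0)$, we identify the $K$-theory and cohomology of the pair with the compactly supported groups of $Y\setminus Y_0$.

\begin{fact}\label{fact: transfer}
For compact $G$-pairs there is a natural transfer
\[
\Tr:K^*_{S^1}(Y,Y_0)\to K^*_G(Y,Y_0),
\]
given on bundles by $\xi\mapsto\xi\oplus j^*\xi$. It satisfies $\Res\Tr=1+j^*$. If $Y\setminus Y_0$ is the disjoint union of two open sets $Y_\pm$ exchanged by $j$, then every class in $K_G^*(Y,Y_0)$ is the transfer of its restriction to $K^*_{S^1}(Y_+)$.
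\end{fact}

\begin{fact}\label{fact: ch}
The Borel construction gives a natural Chern character from $K^*_{S^1}$ to $\prod_i H^i_{S^1}(-;\mathbb{Q})$. For a free action it is the usual Chern character of the quotient. It sends a Thom class to the cohomological Thom class multiplied by an element of $\prod_i H^{2i}_{S^1}(B;\mathbb{Q})$ with constant term $\pm1$.
\end{fact}

\subsection{The Monopole Map for Spin Families}
Let $X$ be a closed, simply connected, smooth spin 4-manifold.

\subsubsection{Spin families and Dehn twists}
A \emph{spin family} is a smooth $X$-bundle over $B$ with a spin structure on its vertical tangent bundle. Given fiberwise metrics, the harmonic self-dual 2-forms make up a bundle $H^+\to B$. It is a maximal positive subbundle of the flat bundle with fiber $H^2(X;\R)$. Any two such subbundles are isomorphic, so $H^+$ is determined by the monodromy on cohomology.

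An orientation-preserving diffeomorphism of $X$ has two lifts to the spin structure. Let $\Gamma(X)$ be the group of isotopy classes of diffeomorphisms equipped with a lift, and let $\tau\in\Gamma(X)$ be the class of the deck transformation. It is central and $\tau^2=1$. A lift of a diffeomorphism isotopic to the identity represents $1$ or $\tau$.

Two commuting elements of $\Gamma(X)$ are the monodromies of a spin family over $T^2$. Indeed, their mapping tori define the family over the 1-skeleton, and an isotopy from the commutator to the identity extends it over the 2-cell.

The \emph{Dehn twist} in a neck $[0,1]\times S^3\subset X$ is the map $(s,v)\mapsto(s,\gamma(s)v)$, extended by the identity. Here $\gamma$ is an essential loop in $\SO(4)$, equal to $1$ near its endpoints. The lift of $\gamma$ to $\Spin(4)$ runs from $1$ to $-1$. So each lift of the twist is the identity over one side of the neck and the deck transformation over the other. The two resulting classes in $\Gamma(X)$ do not depend on $\gamma$, since all essential loops are homotopic.

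\subsubsection{Finite-dimensional approximation}
Suppose now that $\sigma(X)=-32$ and $b^+(X)=7$. The Seiberg-Witten moduli space of the spin structure then has expected dimension zero. Let $\SW(X)\in\mathbb{Z}$ be the corresponding invariant, whose sign depends on an orientation of $H^+(X)$. Let $G$ act on $H^+$ through the sign representation.

\begin{fact}[\cite{BF}, \cite{BK}; see {\cite[Section 2]{Baraglia}}]\label{fact: monopole}
For a spin family over $B$ with fiber $X$, finite-dimensional approximation of the monopole map gives a based $G$-map
\[
F:\Th(\HH^{n+2}\oplus U)\longrightarrow\Th(\HH^n\oplus U\oplus H^+),\qquad U=\tilde\R^m,
\]
for some $n\geq0$ and some even $m$. It is induced by a fiber-preserving map of sphere bundles, and its restriction to $\Th(U)$ is the inclusion.
\end{fact}

Here we have used that quaternionic bundles over a surface are trivial, and that $U$ can be enlarged by suspension. The integer $2$ is $-\sigma(X)/16$. Away from $\Th(U)$, the circle acts freely on the domain of $F$, with quotient
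\begin{equation}\label{eq: quotient}
B\times\C P^{d}\times\R^{m+1},\qquad d=2n+3.
\end{equation}
The factor $\R^{m+1}$ is the product of $U$ with the radial coordinate of $\HH^{n+2}$.

\begin{fact}[{\cite[Proposition 3.3]{BF}}, {\cite[Theorems 2.24 and 3.6]{BK}}]\label{fact: SW}
Restrict $F$ to the fiber over a point of $B$, and let $v\in H^+$ be a nonzero vector in that fiber. Then $\pm\SW(X)$ is the signed count of $S^1$-orbits in $F^{-1}(0,0,v)$. That is, the equivariant cohomology class dual to the point $(0,0,v)$ pulls back to $\pm\SW(X)$ times a generator of $H_c^{2d+m+1}(\C P^d\times\R^{m+1})$.
\end{fact}

Finally, $\SW(X)$ is invariant under orientation-preserving diffeomorphisms, and changes sign with the orientation of $H^+(X)$ \cite{Morgan}. Since the spin structure is unique, $\SW(X)=0$ whenever such a diffeomorphism reverses the orientation of $H^+(X)$.

\section{Proof of the Main Theorem}

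\subsection{The Key Proposition}
Consider a spin family over $B$ whose fiber $X$ is as in Fact \ref{fact: monopole}, and suppose that $H^+$ is orientable. As $B$ is a surface, $H^+\cong L\oplus\R^5$ for a complex line bundle $L$, and $c_1(L)$ reduces to $w_2(H^+)$ mod $2$. The bundle in the target of $F$ is therefore $W\oplus\tilde\R$, where $W$ is the complex $G$-bundle
\[
W=\HH^n\oplus U\oplus\tilde\C^2\oplus(L\otimes\tilde\C),\qquad U=\tilde\C^{m/2}.
\]
We regard $F$ as a map of pairs $(Y,Y_0)\to(Z,Z_0)$, with
\[
Y=\Th(\HH^{n+2}\oplus U),\quad Y_0=\Th(U),\quad Z=\Th(W\oplus\tilde\R),\quad Z_0=\Th(W).
\]
By Facts \ref{fact: Thom} and \ref{fact: monopole}, the Thom class $\beta_W\in\tilde K_G(Z_0)$ pulls back to
\begin{equation}\label{eq: x}
x=(2-\rho_1)^n(1-\epsilon)^2(1-\epsilon L)\,\beta_U\in\tilde K_G(Y_0).
\end{equation}
The factor $1-\epsilon$ shows that $\Res x=0$.

\begin{lem}\label{lem: extension}
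If $\SW(X)=0$, then $x$ is the restriction of a class in $\tilde K_G(Y)$.
\end{lem}

\begin{proof}
We must show that the coboundary $\partial x\in K^1_G(Y,Y_0)$ vanishes. The space $Z\setminus Z_0$ consists of two halves $W\times\R_{>0}$ and $W\times\R_{<0}$, which are exchanged by $j$. On the first half, $\partial\beta_W$ restricts to the suspension of $\beta_W$, that is, to the Thom class $y\in K^1_{S^1}(W\times\R_{>0})\subset K^1_{S^1}(Z,Z_0)$. So $\partial\beta_W=\Tr y$ by Fact \ref{fact: transfer}, and
\begin{equation}\label{eq: obstruction}
\partial x=F^*\partial\beta_W=\Tr z,\qquad\text{where } z=F^*y.
\end{equation}
It suffices to prove that $z=0$.

Since $m$ is even, \eqref{eq: quotient} identifies $K^1_{S^1}(Y,Y_0)$ with $K(B\times\C P^d)$. The Chern character is injective on this group. Let $u$ be the equivariant cohomological Thom class of $W\times\R_{>0}$, which has degree $4n+m+7=2d+m+1$, and put
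\[
c=F^*u\in H^{2d+m+1}_{S^1}(Y,Y_0)\cong H^{2d}(B\times\C P^d).
\]
The map $F^*$ is linear over $H^*_{S^1}(B)$. By Fact \ref{fact: ch}, we thus have
\begin{equation}\label{eq: ch}
\ch z=c\cdot(\pm1+\text{terms of positive degree}),
\end{equation}
and it suffices to prove that $c=0$. Write
\[
c=p\,h^d+q\,\nu h^{d-1},
\]
where $h$ generates $H^2(\C P^d)$ and $\nu$ generates $H^2(B)$. On a fiber, $u$ is dual to a point $(0,0,v)$ with $v\neq0$. Hence $p=\pm\SW(X)=0$ by Fact \ref{fact: SW}.

To find $q$, apply $\Res$ to \eqref{eq: obstruction}. This gives $z+j^*z=\partial\Res x=0$, so $c+j^*c=0$ by \eqref{eq: ch}. On the space \eqref{eq: quotient}, $j$ fixes $B$, sends $h$ to $-h$, and preserves the orientation of $\R^{m+1}$ because $m$ is even. As $d-1$ is even, $j^*$ fixes $\nu h^{d-1}$. Therefore $q=0$.
\end{proof}

\begin{pro}\label{pro: key}
Let $X$ be a closed, simply connected, smooth spin 4-manifold with $\sigma(X)=-32$, $b^+(X)=7$ and $\SW(X)=0$. If a spin family over a closed oriented surface has fiber $X$ and orientable $H^+$, then $w_2(H^+)=0$.
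\end{pro}

\begin{proof}
By Lemma \ref{lem: extension} and Fact \ref{fact: Thom}, $x$ is the restriction of $\alpha\,\beta_{\HH^{n+2}\oplus U}$ for some $\alpha\in K_G(B)$. Comparing with \eqref{eq: x}, we obtain
\begin{equation}\label{eq: Furuta}
\alpha\,(2-\rho_1)^{n+2}=(2-\rho_1)^n(1-\epsilon)^2(1-\epsilon L).
\end{equation}
On restriction to $S^1$ the right side vanishes, while $2-\zeta-\zeta^{-1}$ is not a zero divisor in $K(B)[\zeta^{\pm1}]$. So $\Res\alpha=0$, and by Fact \ref{fact: ring} we have $\alpha=(1-\epsilon)\kappa$ with $\kappa\in K(B)$. Evaluating \eqref{eq: Furuta} at $j$ now gives
\[
2^{n+3}\kappa=2^{n+2}(1+L).
\]
Since $K(B)$ is torsion free, $1+L=2\kappa$. Hence $c_1(L)=2c_1(\kappa)$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
Let $X_1$ and $X_2$ be copies of the quartic $K3$ surface
\[
\{z_0^4+z_1^4+z_2^4=z_3^4\}\subset\C P^3,
\]
and let $X_0=S^2\times S^2$ carry the circle action $R_s$, $s\in\R/2\pi\mathbb{Z}$, that rotates the first factor. Form
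\[
X=X_1\#X_0\#X_2
\]
by attaching $X_1$ and $X_2$, at their points $P=[0:0:1:1]$, to two fixed points of $R_s$. Let $\delta_i$ be the Dehn twist in the neck between $X_i$ and $X_0$. The map $\delta^s$ is the twist in a neck that separates one $K3$ summand from the sum of the other with $S^2\times S^2$. By the disc theorem, the position of the attaching balls does not matter, so we may identify $\delta^s$ with $\delta_1$.

The manifold $X$ satisfies the hypotheses of Proposition \ref{pro: key}. Clearly $\sigma(X)=-32$ and $b^+(X)=7$. Reflecting both factors of $X_0$ gives an orientation-preserving diffeomorphism that acts by $-1$ on $H^2(X_0)$. After an isotopy it fixes the two attaching balls pointwise, and so extends to $X$ by the identity. The extension reverses the orientation of $H^+(X)$, so $\SW(X)=0$.

For $i=1,2$, let $t_i\in\Gamma(X)$ be the class of the lift of $\delta_i$ that is the deck transformation over $X_i$ and the identity over the other side of the neck.

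\begin{lem}\label{lem: commutator}
For $i=1,2$, the class $t_i$ is the commutator of two elements of $\Gamma(X)$. If $t_i=1$, then these elements define a spin family over $T^2$ with $H^+$ orientable and $w_2(H^+)\neq0$.
\end{lem}

\begin{proof}
The commutator is the one found in \cite{Lindblad}. Let $f$ be the involution $z_0\mapsto-z_0$ of $X_i$, and let $g$ be complex conjugation. These maps commute, preserve the orientation, and fix $P$. Put $w_k=z_k/z_3$. The real and imaginary parts of $w_0$ and $w_1$ are coordinates $v=(v_1,v_2,v_3,v_4)$ near $P$, in which
\[
f=\operatorname{diag}(-1,-1,1,1),\qquad g=\operatorname{diag}(1,-1,1,-1).
\]
Rescale so that the chart contains the ball $|v|\leq3$, and take the attaching ball inside $|v|<1$. Let $A_{kl}(\theta)$ be the rotation through $\theta$ in the $(v_k,v_l)$-plane. Choose a smooth function $\theta(r)$ that equals $0$ for $r\leq1$ and $\pi$ for $r\geq2$. Define $f'$ and $g'$ to agree with $f$ and $g$ outside the ball $|v|\leq3$, and inside it set
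\[
f'(v)=A_{12}(\theta(|v|))\,v,\qquad g'(v)=A_{24}(\theta(|v|))\,v.
\]
Both maps are the identity for $|v|\leq1$, so they extend to $X$ by the identity.

The commutator $[f',g']$ is supported in the shell $1\leq|v|\leq2$. There it is given by the loop $[A_{12}(\theta),A_{24}(\theta)]$, $0\leq\theta\leq\pi$. The lift of this loop to $\Spin(4)$ ends at the commutator of the Clifford elements $e_1e_2$ and $e_2e_4$, which is $-1$. So the loop is essential, and $[f',g']$ is a Dehn twist in the neck of $X_i$. Choose the lifts of $f'$ and $g'$ that are the identity over the other two summands. Their commutator is also the identity there, so it represents $t_i$.

If $t_i=1$, these lifts define a spin family over $T^2$. Its monodromy acts trivially on the cohomology of the other two summands, and by $f^*$ and $g^*$ on $H^2(X_i)$. A maximal positive subspace of $H^2(X_i;\R)$ is spanned by $\operatorname{Re}\Omega$, $\operatorname{Im}\Omega$ and the hyperplane class $\omega$, where $\Omega=dw_0\wedge dw_1/w_2^3$ is the holomorphic 2-form. We have
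\[
f^*\Omega=-\Omega,\qquad f^*\omega=\omega,\qquad g^*\Omega=\overline\Omega,\qquad g^*\omega=-\omega.
\]
Consequently
\[
H^+\cong\ell_1\oplus(\ell_1\otimes\ell_2)\oplus\ell_2\oplus\R^4,
\]
where $\ell_1,\ell_2$ are the real line bundles given by the standard basis $\xi_1,\xi_2$ of $H^1(T^2;\mathbb{Z}/2)$. Since $\xi_1^2=\xi_2^2=0$, the total Stiefel-Whitney class is
\[
w(H^+)=(1+\xi_1)(1+\xi_1+\xi_2)(1+\xi_2)=1+\xi_1\xi_2.\qedhere
\]
\end{proof}

The next lemma uses the familiar circle action argument on $S^2\times S^2$; compare \cite{Giansiracusa,KM,JLin}.

\begin{lem}\label{lem: relation}
We have $t_1t_2=\tau$ in $\Gamma(X)$.
\end{lem}

\begin{proof}
Near each attaching point in $X_0$, choose coordinates in which $R_s$ rotates one coordinate plane. Let $\chi:X_0\to[0,1]$ be a smooth function that vanishes near the attaching balls, is radial in these two charts, and equals $1$ outside slightly larger balls. It is invariant under $R_s$. So the maps $v\mapsto R_{s\chi(v)}(v)$, $0\leq s\leq2\pi$, are diffeomorphisms. Extended by the identity over $X_1$ and $X_2$, they form an isotopy from the identity to $\delta_1\delta_2$.

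Lift this isotopy to the spin structure, starting at the identity. The lift remains the identity over $X_1$, whereas the lift of $\delta_1\delta_2$ defining $t_1t_2$ is the deck transformation there. The lifted isotopy therefore ends at a representative of $\tau t_1t_2$, and so $\tau t_1t_2=1$.
\end{proof}

We can now finish the proof of Theorem \ref{thm: main}. Suppose that $\delta^s=\delta_1$ is smoothly isotopic to the identity. Then $t_1=1$ or $t_1=\tau$, and in the second case $t_2=1$ by Lemma \ref{lem: relation}. In either case, Lemma \ref{lem: commutator} gives a spin family over $T^2$ with fiber $X$, with $H^+$ orientable and $w_2(H^+)\neq0$. This contradicts Proposition \ref{pro: key}. \qed

\begin{rmk}
The hypothesis $\SW(X)=0$ in Proposition \ref{pro: key} cannot be dropped. The double cover of $\C P^1\times\C P^1$ given by $w^2=a^8(b^4+1)+b^4-1$ is the elliptic surface $E(4)$, which has $\sigma=-32$, $b^+=7$ and $\SW=\pm2$. The involution $(a,b,w)\mapsto(-a,b,-w)$ commutes with complex conjugation. Its derivative at the real fixed point $(0,1,0)$ is $-1$, whose lifts are central in $\Spin(4)$, so the spin lifts of the two involutions commute as well. Their action on a K\"ahler class and on the forms $a^k\,da\wedge db/w$, $k=0,1,2$, shows that the resulting spin family over $T^2$ has $H^+\cong\ell_1\oplus(\ell_1\otimes\ell_2)\oplus\ell_2^{\oplus3}\oplus\R^2$. This bundle is orientable and has $w_2\neq0$.
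\end{rmk}

\end{document}
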